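# A short proof of the Ji–Kwong logarithmic Sobolev and Fenchel–Willmore inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the logarithmic Sobolev inequality of Ji and Kwong for submanifolds with boundary in nonnegatively curved manifolds, including its equality case. We assign to each ambient point $p$ a minimizer of $u+d(\cdot,p)$ on the submanifold, and compute the volume of a large ball. The same estimate gives their Fenchel–Willmore and Sobolev inequalities. An appendix treats a discrepancy between the boundary coefficient they print and the one they prove. The printed inequality is false in every dimension when the codimension is at most three, and we prove it in all higher codimensions.

## 1. Statement and context

Throughout, $M$ is a complete noncompact manifold of dimension $N=n+m$ with nonnegative sectional curvature and
$$\theta=\lim_{R\to\infty}\frac{|B(o,R)|}{|\mathbb B^N|R^N}>0 .$$
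The submanifold $\Sigma^n$ is compact and immersed in $M$. It may be disconnected, and it may have a smooth boundary, with outer unit conormal $\eta$. Its mean curvature vector $H=\operatorname{tr}\mathrm{II}=n\sigma$ vanishes nowhere. The operators $\nabla,\Delta,\operatorname{div}$ are those of $\Sigma$, and $\bar\nabla$ is the connection of $M$. Put
$$C=C_{n,m}=\begin{cases}|\mathbb S^n|,& m\le3,\\[2pt] (n+1)\,|\mathbb S^{N-1}|/|\mathbb S^{m-2}|,& m\ge3.\end{cases}$$
The two formulas agree when $m=3$.

**Theorem 1** (Ji–Kwong [JK, Theorems 1.4 and 1.5]). *For every smooth $f>0$ on $\Sigma$,*
$$\int_\Sigma f|\sigma|\,\log\frac{\theta C f}{\int_\Sigma f|\sigma|^n}\ \le\ \frac{n+1}{2n^2}\int_\Sigma\frac{|\nabla f|^2}{f|\sigma|}+\frac{n+1}{n}\int_{\partial\Sigma}f. \tag{1}$$
*If $m\le3$, equality holds if and only if $f$ is constant, $\Sigma$ is connected, umbilical and without boundary, and $\int_\Sigma|\sigma|^n=\theta|\mathbb S^n|$.*

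### The boundary coefficient

In [JK] the last term of (1) is printed with coefficient $1$. The proof there gives $\frac{n+1}{n}$, as one sees by multiplying its normalization (3.1) by $\frac{n+1}{n}$. So Theorem 1 is exactly what that proof establishes.

A correction is necessary. For $f=1$ on an arc of length $2$ of the unit circle in $\mathbb R^2$, the printed inequality reads $2\log\pi\le2$, which is false. The appendix decides the printed statement for every $n$ and $m$.

**Theorem 2.** *Inequality (1) with boundary coefficient $1$ holds for all $n\ge1$ and $m\ge4$. It fails in $\mathbb R^{n+m}$ for every $n\ge1$ and $m\le3$.*

The proof of Theorem 1 occupies Sections 2 and 3 and does not use the appendix.

### Previous work

The inequality $\int_\Sigma|\sigma|^n\ge\theta|\mathbb S^n|$ for closed $\Sigma$ goes back to Fenchel, Willmore and Chen in Euclidean space. In curved ambient spaces it is proved in [AFM] for boundaries of domains and in [JK2, PY] in any codimension; see also [HK]. Pham [P] proved (1) for closed $\Sigma$ with $|\sigma|=1$.

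The only proof of the general case that I know is the one in [JK]. It follows Brendle [B2] and minimizes $ru+\frac12d(\cdot,p)^2$. It imports Brendle's covering lemma, positivity lemma and matrix Riccati estimate, and derives a monotonicity formula for the Jacobian. It then integrates over thin annuli and takes a double limit. The equality case needs a further section, which follows a local defect through that double limit.

### What is new

1. **We minimize $u+d(\cdot,p)$.** The resulting geodesics are indexed by the unit normal bundle. This removes the annuli and the double limit, and gives the explicit inequality (2) below. Curvature enters only through the Hessian and volume comparison theorems for the distance from a point.
2. **We keep a determinant in the final inequality.** Umbilicity then follows from the equality case of the arithmetic–geometric mean inequality. No monotonicity formula or perturbation argument is needed.
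3. **The logarithm enters only at the last step.** We first prove a weighted inequality, Proposition 5. Three choices of the weight give the three inequalities of [JK] for compact $\Sigma$.

Several ingredients are borrowed. The use of a Neumann problem comes from Cabré [Ca], and Lemma 4 adapts the equation of Brendle [B1]. Factoring the Jacobian through $d\exp_x$ is an idea of Cordero-Erausquin, McCann and Schmuckenschläger [CMS]. It was applied to submanifolds, with the squared distance, by Pan–Yi [PY] and Kwong–Lee–Ricci [KLR]. For $u=0$, our volume computation is the tube argument of Heintze and Karcher [HK].

### Standard facts

Besides the area formula, we use only the following textbook facts; see [Pe] and [T, Chapter 5].

**(A)** Let $|v|=1$, and let $p=\exp_x(sv)$, $s>0$, lie strictly before the cut point. Then $\rho=d(\cdot,p)$ is smooth near $x$, $\bar\nabla\rho(x)=-v$, and $\exp_z(-\rho\bar\nabla\rho)=p$ for $z$ near $x$. The Hessian and Bishop comparison theorems give
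$$\bar\nabla^2\rho(x)\le s^{-1}I,\qquad |\det(d\exp_x)_{sv}|\le1 .$$

**(B)** Let $\Sigma$ be connected, and let $f>0$ and $h$ be smooth with $\int_\Sigma h=\int_{\partial\Sigma}f$. Then the problem $\operatorname{div}(f\nabla u)=h$, $\partial_\eta u=1$ has a smooth solution.

As in [JK], if $m<3$ we replace $M$ by $M\times\mathbb R^{3-m}$. This changes none of $\theta$, $C$ and $\mathrm{II}$. So **we assume $m\ge3$ in Sections 2–4.**

## 2. The geometric estimate

For a symmetric $n\times n$ matrix $A$ with eigenvalues $\lambda_i$, put $\det_+A=\prod_i(\lambda_i)_+$. This function is continuous and nondecreasing in $A$, and
$$\det\nolimits_+A\le(\operatorname{tr}A/n)_+^n.$$
When $\operatorname{tr}A>0$, equality holds only for multiples of the identity.

Let $u$ be smooth on $\Sigma$ with $\partial_\eta u=1$ on $\partial\Sigma$. Then $\Omega=\{|\nabla u|<1\}$ does not meet $\partial\Sigma$. Let $U_x$ be the unit sphere of $T_x^\perp\Sigma$. For $x\in\Omega$ and $\omega\in U_x$, set
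$$a=\sqrt{1-|\nabla u|^2},\qquad A=\nabla^2u-a\langle\mathrm{II},\omega\rangle,\qquad T=a+\frac{\Delta u}{|H|}.$$

**Lemma 3.** *For every such $u$,*
$$\theta|\mathbb S^{N-1}|\ \le\ \int_\Omega\int_{U_x}a^{m-2}\det\nolimits_+A\,d\omega\,dx\ \le\ \frac{|\mathbb S^{m-2}|}{n+1}\int_\Omega T_+^{n+1}|\sigma|^n. \tag{2}$$
*In particular, $\theta C\le\int_\Omega T_+^{n+1}|\sigma|^n$.*

*Proof.* For $x\in\Omega$, $\omega\in U_x$ and $s>0$, define
$$\Phi(x,\omega,s)=\exp_x(sv),\qquad v=\nabla u+a\omega .$$
Note that $|v|=1$. Call $(x,\omega,s)$ a *contact point* if $p=\Phi(x,\omega,s)$ satisfies $d(x,p)=s$ and $x$ minimizes $u+d(\cdot,p)$ on $\Sigma$. The contact points form a closed subset of the domain of $\Phi$.

**Step 1. Almost every $p\in M$ is the image of a contact point.**

Let $p\notin\Sigma$, and let $x$ minimize $u+d(\cdot,p)$ on $\Sigma$. Write $p=\exp_x(sv)$ with $s=d(x,p)$ and $|v|=1$. Take $0<t<s$ and $q=\exp_x(tv)$. For all $z\in\Sigma$,
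$$u(z)+d(z,q)\ge u(z)+d(z,p)-(s-t)\ge u(x)+t. \tag{3}$$
So $x$ also minimizes $u+d(\cdot,q)$. By (A), this function is smooth near $x$, and its gradient at $x$ is $\nabla u-v^\top$.

If $x\in\partial\Sigma$, then $1-\langle v,\eta\rangle\le0$, so $v=\eta$. If $x$ is interior, then $v^\top=\nabla u$. In that case either $v=\nabla u$, or $x\in\Omega$ and $v=\nabla u+a\omega$ for some $\omega\in U_x$. The exceptional points $\exp_x(s\eta)$ and $\exp_x(s\nabla u)$ depend smoothly on at most $n+1<N$ parameters, so they form a null set.

**Step 2. At a contact point,**
$$|\det d\Phi|\le s^{N-1}a^{m-2}\det\nolimits_+(A+s^{-1}I). \tag{4}$$

By (3), $(x,\omega,t)$ is a contact point for all $0<t<s$. By continuity we may therefore assume that $p=\Phi(x,\omega,s)$ lies strictly before the cut point. Let $\rho=d(\cdot,p)$, and let $Q$ be the Hessian of $u+\rho|_\Sigma$ at its minimum point $x$. By (A),
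$$0\le Q=A+\bar\nabla^2\rho|_{T_x\Sigma}\le A+s^{-1}I. \tag{5}$$

Write $d\Phi=(d\exp_x)_{sv}\circ L$, and let $V=T_x^\perp\Sigma\cap\omega^\perp$. The map $L$ sends $\partial_s$ to $v$, and sends a variation $\xi\in V$ of $\omega$ to $sa\xi$.

To compute the determinant we may use any lift of a vector $e\in T_x\Sigma$. Extend $\omega$ to a local unit normal field, which also extends $v$, and lift $e$ by the map $z\mapsto(z,\omega(z),\rho(z))$. The fields $\rho v$ and $-\rho\bar\nabla\rho$ agree at $x$, and $\exp$ is constant along the second. Subtracting their derivatives shows that $L$ sends this lift to $sY$, where
$$Y=\bar\nabla_e(v+\bar\nabla\rho).$$
Since $v$ and $-\bar\nabla\rho$ are unit fields that agree at $x$, we have $\langle Y,v\rangle=0$. Since $v+\bar\nabla\rho$ vanishes at $x$ and has tangential part $\nabla(u+\rho)$, we have $Y^\top=Qe$.

The linear map $X\mapsto(X^\top,X^V,\langle X,v\rangle)$ from $T_xM$ to $T_x\Sigma\oplus V\oplus\mathbb R$ has determinant $\langle\omega,v\rangle=a$. Its composition with $L$ has the matrix
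$$\begin{pmatrix}sQ&0&\nabla u\\ *&sa\,I_{m-1}&0\\0&0&1\end{pmatrix}.$$
Hence $|\det L|=s^{N-1}a^{m-2}\det Q$. Now (A) and (5) give (4).

**Step 3. The volume of a large ball.**

Let $D=\max_\Sigma d(o,\cdot)$. Steps 1 and 2 and the area formula give
$$|B(o,R)|\le\int_\Omega\int_{U_x}\int_0^{R+D}s^{N-1}a^{m-2}\det\nolimits_+(A+s^{-1}I)\,ds\,d\omega\,dx .$$
Since $A$ is bounded, $\det_+(A+s^{-1}I)=\det_+A+O(s^{-1}+s^{-n})$ uniformly. Divide by $R^N/N$ and let $R\to\infty$. This gives the first inequality in (2).

**Step 4. The integral over $U_x$.**

Put $\tau=a\,(1+\langle\omega,\sigma/|\sigma|\rangle)\in[0,2a]$, so that $\operatorname{tr}A/n=|\sigma|(T-\tau)$. Slicing $U_x$ by the level sets of $\tau$ gives
$$\int_{U_x}a^{m-2}\det\nolimits_+A\,d\omega\le|\mathbb S^{m-2}|\,|\sigma|^n\int_0^{2a}(T-\tau)_+^n\,(2a\tau-\tau^2)^{\frac{m-3}2}\,d\tau. \tag{6}$$
Since $2a\tau-\tau^2\le a^2\le1$ and $m\ge3$, the last integral is at most $T_+^{n+1}/(n+1)$. ∎

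## 3. Proof of Theorem 1

Put
$$E(f)=\int_\Sigma\sqrt{|\nabla f|^2+f^2|H|^2}+\int_{\partial\Sigma}f .$$

**Lemma 4.** *Let $\Sigma$ be connected, and let $w$ be a smooth function with $\int_\Sigma fw|H|=E(f)$. Then $u$ in Lemma 3 can be chosen so that $T\le w$ on $\Omega$.*

*Proof.* By (B) we can solve
$$\operatorname{div}(f\nabla u)=fw|H|-\sqrt{|\nabla f|^2+f^2|H|^2},\qquad\partial_\eta u=1. \tag{7}$$
On $\Omega$ we have $a^2+|\nabla u|^2=1$, so the Cauchy–Schwarz inequality gives
$$f|H|(T-w)=af|H|-\langle\nabla u,\nabla f\rangle-\sqrt{|\nabla f|^2+f^2|H|^2}\le0. \qquad∎$$

**Proposition 5.** *If $f,w>0$ are smooth and $\int_\Sigma w^{n+1}|\sigma|^n\le\theta C$, then $\int_\Sigma fw|H|\le E(f)$.*

*Proof.* The hypothesis passes to each component and the conclusion is additive. So we may assume that $\Sigma$ is connected. Let $c=E(f)/\int_\Sigma fw|H|$, and apply Lemma 4 to $cw$. By Lemma 3,
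$$\theta C\le\int_\Omega T_+^{n+1}|\sigma|^n\le c^{n+1}\int_\Sigma w^{n+1}|\sigma|^n\le c^{n+1}\theta C. \tag{8}$$
Hence $c\ge1$. ∎

**The inequality.** Since $\sqrt{x^2+y^2}\le y+x^2/(2y)$ for $y>0$,
$$E(f)-\int_\Sigma f|H|\le\frac1{2n}\int_\Sigma\frac{|\nabla f|^2}{f|\sigma|}+\int_{\partial\Sigma}f. \tag{9}$$
Define $w>0$ by $w^{n+1}=\theta Cf/\int_\Sigma f|\sigma|^n$. Proposition 5 applies, so the left side of (1) is
$$\frac{n+1}{n}\int_\Sigma f|H|\log w\ \le\ \frac{n+1}{n}\int_\Sigma f|H|(w-1)\ \le\ \frac{n+1}{n}\Big(E(f)-\int_\Sigma f|H|\Big).$$
Together with (9), this proves (1).

**The equality case.** Equality in (1) forces $\log w=w-1$, that is, $w\equiv1$. So $f$ is constant and $\int_\Sigma|\sigma|^n=\theta C$. The left side of (1) is then zero, so $\partial\Sigma=\emptyset$.

Now use Lemma 3 with $u=0$, for which $a=T=1$. Each component has $\int|\sigma|^n\ge\theta C$. Hence $\Sigma$ is connected and both inequalities in (2) are equalities. By continuity,
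$$\det\nolimits_+\big(-\langle\mathrm{II},\omega\rangle\big)=\big(-\langle\sigma,\omega\rangle\big)_+^n$$
for every unit normal $\omega$. Thus $\langle\mathrm{II},\omega\rangle$ is a multiple of the metric whenever $\langle\sigma,\omega\rangle<0$. These $\omega$ span the normal space, so $\Sigma$ is umbilical.

Conversely, under the stated conditions both sides of (1) vanish. ∎

## 4. The Fenchel–Willmore and Sobolev inequalities

**Fenchel–Willmore.** Take $f=1$ and $w^{n+1}=\theta C/\int_\Sigma|\sigma|^n$ in Proposition 5. This gives
$$\int_\Sigma|\sigma|^n\ \ge\ \theta C\Big(1+\frac{|\partial\Sigma|}{n\int_\Sigma|\sigma|}\Big)^{-(n+1)}\ \ge\ \theta C\exp\Big(-\frac{n+1}{n}\,\frac{|\partial\Sigma|}{\int_\Sigma|\sigma|}\Big).$$
The outer inequality is (1) with $f=1$, so Theorem 1 gives its equality case. It is [JK, Theorem 1.1] with the corrected coefficient.

The version of this special case printed in [JK] omits the factor $\frac{n+1}n$. It is false for $n=1$, $m\le3$ by the arc example, and true for $m\ge4$ by Theorem 2. For $n\ge2$ and $m\le3$, the argument of [JK] does not establish it, and I neither prove nor disprove it.

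**Sobolev.** Let $\beta\in\mathbb R$. Take $w=\lambda f^{\beta-1}/|\sigma|$, with $\lambda>0$ chosen so that $\int_\Sigma w^{n+1}|\sigma|^n=\theta C$. Proposition 5 becomes
$$\theta C\Big(\int_\Sigma nf^\beta\Big)^{n+1}\le n\,E(f)^{n+1}\int_\Sigma\frac{f^{(n+1)(\beta-1)}}{|H|}.$$
This implies [JK, Theorem 1.6], in which the square root in $E(f)$ is replaced by $|\nabla f|+f|H|$.

Equality in that theorem forces $\nabla f=0$, and $c=1$ in (8) on every component. So $\Sigma$ is connected, $\Omega$ is dense, and $T=w$ on $\Omega$. Equation (7) now reads $\Delta u=(w-1)|H|$, so $a=1$. Hence $u$ is constant, $\partial\Sigma=\emptyset$ and $w=1$. Thus $f$ and $|\sigma|$ are constant, $\int_\Sigma|\sigma|^n=\theta C$, and $\Sigma$ is umbilical as before. The converse follows by substitution. This is [JK, Theorem 1.7].

## Appendix. Proof of Theorem 2

### A.1. Coefficient 1 is valid for $m\ge4$

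We may assume that $\Sigma$ is connected, since enlarging the integral inside the logarithm only decreases the left side of (1).

**The case $n\ge2$.** Since $m\ge4$, (2) and (6) give $\theta C\le\int_\Omega G(T)|\sigma|^n$, where
$$G(T)=(n+1)\int_0^2(T-\tau)_+^n\sqrt{2\tau-\tau^2}\,d\tau .$$
We claim that $G(T)\le e^{n(T-1)}$.

- If $n\ge3$, use $(T-\tau)_+\le e^{T-\tau-1}$ and $\sqrt{2\tau-\tau^2}\le\sqrt{2\tau}$. They give $G(T)e^{-n(T-1)}\le(n+1)\sqrt{\pi/(2n^3)}<1$.
- If $n=2$ and $T\le\frac54$, the second of these bounds gives $G(T)\le\frac{16\sqrt2}{35}T_+^{7/2}\le T_+^2\le e^{2(T-1)}$.
- If $n=2$ and $y=2(T-1)\ge\frac12$, dropping the positive part gives $G(T)\le\frac{3\pi}8(1+y^2)$. This is at most $e^y$, because $(1+y^2)e^{-y}$ is decreasing and $15\pi/32<\sqrt e$.

Let $\varphi$ be the logarithm in (1). Choose the constant $c$ so that $w=1+(\varphi+c)/n$ satisfies the hypothesis of Lemma 4. Then
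$$\theta C\le\int_\Sigma e^{\varphi+c}|\sigma|^n=e^c\,\theta C,$$
so $c\ge0$. Hence $\int_\Sigma f|\sigma|\varphi\le E(f)-\int_\Sigma f|H|$. The result follows from (9), since $\frac1{2n}\le\frac{n+1}{2n^2}$.

**The case $n=1$.** Closed curves are covered by Theorem 1. Parametrize an arc by $t\in[0,L]$, where $dt$ is $|\sigma|$ times arclength, and normalize $\int f\,dt=1$. We must show
$$\int f\log(\theta Cf)\,dt\le\int\frac{f'^2}{f}\,dt+f(0)+f(L).$$
Put $X(t)=2\int_0^tf-1$, so that $\int fX^2=\frac13$. Then
$$\int f\log(2ef)\le2\int f^2=\int fX'=f(0)+f(L)-\int f'X\le f(0)+f(L)+\int\frac{f'^2}f+\frac1{12}.$$
This suffices, because $\theta\le1$ and $C_{1,m}=\frac{4\pi}{m-1}\le\frac{4\pi}3<2e^{11/12}$.

### A.2. Coefficient 1 fails for $m\le3$

Since $C=|\mathbb S^n|$ for all $m\le3$, an example in $\mathbb R^{n+1}$ suffices. For $n=1$ we use the arc from Section 1. For $n\ge2$ we use a nearly round sphere with a thin neck, built from the profile of a Delaunay unduloid.

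Let $\varepsilon>0$ be small and $\ell=\log(1/\varepsilon)$. For $0\le s\le\pi/2$, put
$$r(s)=\sqrt{\varepsilon^2+(1-2\varepsilon)\cos^2s},\qquad z(s)=\int_0^s\Big(r+\frac{\varepsilon(1-\varepsilon)}r\Big).$$
Then $-r'=\sqrt{1-2\varepsilon}\,\sin s\,\sqrt{1-\varepsilon^2/r^2}$ and $r'^2+z'^2=1$. Define
$$\Sigma=\{(r(s)\alpha,\,z(s)\zeta):\ \alpha\in\mathbb S^1,\ \zeta\in\mathbb S^{n-2},\ 0\le s\le\pi/2\},\qquad f=r^{(n-1)\varepsilon}.$$
This hypersurface is smooth at $s=0$, because $r$ is even and $z$ is odd. Its boundary is at $s=\pi/2$, where $r=\varepsilon$. Functions of $s$ are integrated against $\gamma\,rz^{n-2}ds$, where $\gamma=2\pi|\mathbb S^{n-2}|=(n-1)|\mathbb S^n|$.

The principal curvatures are $1\pm\varepsilon(1-\varepsilon)/r^2$, together with $\kappa=-r'/z\ge0$ repeated $n-2$ times. So $n|\sigma|=2+(n-2)\kappa\ge2$.

All implied constants below depend only on $n$. We have $r=\cos s+O(\varepsilon)$, and $r$ is comparable to $\varepsilon+\frac\pi2-s$. Elementary integration gives
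$$\int_0^{\pi/2}\frac{ds}r=\ell+O(1),\qquad\int_0^{\pi/2}\frac{ds}{r^3}=O(\varepsilon^{-2}),$$
$$z=\big(1+O(\varepsilon\log(2/r))\big)\sin s,\qquad z(\pi/2)=1+\varepsilon\ell+O(\varepsilon).$$
Let $\delta=\varepsilon\log(2/r)+\varepsilon^2/r^2$, which is uniformly bounded. Then $f$, $\kappa$ and $|\sigma|$ are all $1+O(\delta)$. Moreover $\int_\Sigma\delta^2=O(\varepsilon^2)$ and $\int_0^{\pi/2}\delta\,ds/r=O(1)$.

The two integrals on the right side of (1) therefore satisfy
$$\int_{\partial\Sigma}f=\gamma\,\varepsilon^{1+(n-1)\varepsilon}z(\pi/2)^{n-2}=\gamma(\varepsilon-\varepsilon^2\ell)+O(\varepsilon^2),$$
$$\int_\Sigma\frac{|\nabla f|^2}{f|\sigma|}\le\gamma(n-1)^2\varepsilon^2\int_0^{\pi/2}\frac{1+O(\delta)}{r}\,ds=\gamma(n-1)^2\varepsilon^2\ell+O(\varepsilon^2).$$

For the left side, let $W=\int_\Sigma|\sigma|^n$. Since $|\sigma|^n=\kappa^{n-2}+O(\delta^2)$, we have $W=\gamma\int_0^{\pi/2}r|r'|^{n-2}ds+O(\varepsilon^2)$. The formula for $r'$ gives
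$$r|r'|^{n-2}=(1-2\varepsilon)^{\frac{n-2}2}\sin^{n-2}s\,\Big(\sqrt{1-2\varepsilon}\,\cos s-\frac{(n-3)\varepsilon^2}{2r}+O\big(\varepsilon^4/r^3\big)\Big).$$
Hence
$$W=|\mathbb S^n|-\gamma\Big(\varepsilon+\frac{n-3}2\varepsilon^2\ell\Big)+O(\varepsilon^2).$$
With $J=\int_\Sigma(f-1)=O(\varepsilon)$, we also have
$$\int_\Sigma f|\sigma|\log f=J+O(\varepsilon^2),\quad\int_\Sigma f|\sigma|^n=W+J+O(\varepsilon^2),\quad\int_\Sigma f|\sigma|=|\mathbb S^n|+O(\varepsilon).$$
So the left side of (1) equals $|\mathbb S^n|-W+O(\varepsilon^2)$.

With boundary coefficient $1$, the right side minus the left side is thus at most
$$\gamma\varepsilon^2\ell\Big(\frac{(n+1)(n-1)^2}{2n^2}-1-\frac{n-3}2\Big)+O(\varepsilon^2)=-\gamma\,\frac{n-1}{2n^2}\,\varepsilon^2\ell+O(\varepsilon^2).$$
This is negative for small $\varepsilon$. ∎

## References

[AFM] V. Agostiniani, M. Fogagnolo, L. Mazzieri, *Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature*, Invent. Math. 222 (2020), 1033–1101.

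[B1] S. Brendle, *The isoperimetric inequality for a minimal submanifold in Euclidean space*, J. Amer. Math. Soc. 34 (2021), 595–603.

[B2] S. Brendle, *Sobolev inequalities in manifolds with nonnegative curvature*, Comm. Pure Appl. Math. 76 (2023), 2192–2218.

[Ca] X. Cabré, *Elliptic PDE's in probability and geometry: symmetry and regularity of solutions*, Discrete Contin. Dyn. Syst. 20 (2008), 425–457.

[CMS] D. Cordero-Erausquin, R. J. McCann, M. Schmuckenschläger, *A Riemannian interpolation inequality à la Borell, Brascamp and Lieb*, Invent. Math. 146 (2001), 219–257.

[HK] E. Heintze, H. Karcher, *A general comparison theorem with applications to volume estimates for submanifolds*, Ann. Sci. École Norm. Sup. 11 (1978), 451–470.

[JK] M. Ji, K.-K. Kwong, *Fenchel-Willmore and Sobolev-type inequalities for submanifolds in non-negatively curved manifolds*, arXiv:2510.08053.

[JK2] M. Ji, K.-K. Kwong, *Fenchel-Willmore inequality for submanifolds in manifolds with non-negative $k$-Ricci curvature*, arXiv:2507.07655.

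[KLR] K.-K. Kwong, J. Lee, F. Ricci, *Jacobian estimates and geometric inequalities under intermediate Ricci curvature*, arXiv:2609.13690.

[P] D. Pham, *A logarithmic Sobolev inequality for closed submanifolds with constant length of mean curvature vector*, J. Geom. Anal. 35 (2025), article 26.

[Pe] P. Petersen, *Riemannian Geometry*, 3rd ed., Springer, 2016.

[PY] S. Pan, C. Yi, *A comparison theorem with applications to sharp geometric inequalities for submanifolds*, arXiv:2605.06074.

[T] M. E. Taylor, *Partial Differential Equations I*, 2nd ed., Springer, 2011.
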